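\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\title{Continuity of the Peierls barrier by rearrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mramor and Rink extended Mather's modulus of continuity for the Peierls barrier from twist maps to monotone variational problems of any finite range. We give a short, self-contained proof of their theorem. One rearrangement lemma replaces the structure theory of periodic minimizers, and one exchange inequality gives both sides of the estimate.

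The same tools prove that laminations of irrational rotation number survive small perturbations of the potential.
\end{abstract}

\section{Introduction}

This paper concerns recurrence relations for sequences $x:\Z\to\R$ of the type
\begin{equation}\label{rec}
\sum_{j\in\Z}\frac{\partial}{\partial x_i}S(x_j,\ldots,x_{j+r})=0\qquad(i\in\Z).
\end{equation}
Here $r\geq1$, and the local potential $S$ is periodic, monotone and coercive in the sense of Section~\ref{setting}. Orbits of area-preserving twist maps obey such a relation with $r=1$. Larger values of $r$ occur in Frenkel--Kontorova chains whose atoms interact beyond their nearest neighbours.

Aubry--Mather theory singles out the set $\M_\omega$ of Birkhoff global minimizers of rotation number $\omega$. This set is called a \emph{foliation} if the values $x_0$ of its elements fill the real line, and a \emph{lamination} otherwise. The Peierls barrier $P_\omega(\xi)$ is the extra action needed to enforce $x_0=\xi$. For irrational $\omega$ it decides which alternative holds. Our purpose is to give a simpler proof of the following theorem of Mramor and Rink \cite[Theorem~1.1]{MR}. Throughout, fractions are in lowest terms and have positive denominators.

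\begin{theorem}\label{main}
Suppose that $S$ satisfies conditions {\bf A}--{\bf C} of Section~\ref{setting}. For every $L>0$ there is a constant $C$ such that
\begin{equation}\label{mainest}
\sup_{\xi\in\R}|P_\omega(\xi)-P_{q/p}(\xi)|\leq C\left(\frac1p+|p\omega-q|\right)
\end{equation}
for every real number $\omega$ and every fraction $q/p$ in $[-L,L]$. Uniformly in $\xi$, the function $\omega\mapsto P_\omega(\xi)$ is continuous at each irrational number and H\"older continuous at each Diophantine number.
\end{theorem}

\noindent The case of twist maps is due to Mather \cite{Mather87}, and later work such as \cite{CC} takes his estimate as an input. His proof uses that two minimizers cross at most once, which fails for $r>1$. The only proof for general $r$ that we know is the one in \cite{MR}. It imports the theory of periodic minimizers from \cite{ghost}, including their strict ordering and their minimality over multiple periods, and deduces that constrained minimizers are Birkhoff. It then introduces a minimizer of a third rotation number and bounds the difference of two barriers from below and from above, with three terms each time.

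We need none of this theory and no third minimizer. Take a constrained minimizer $y$ of large period with $y_0=\eta$, and a constrained minimizer $x$ of rotation number $q/p$ with $x_0=\xi$. Cut $p$ consecutive particles, including $y_0$, out of $y$, and merge what remains with $x$. The two periods have now exchanged their constraints. Cutting costs little action, and merging costs none if it is done by sorting. Since $\xi$ and $\eta$ are arbitrary, this one comparison bounds the difference of the barriers in both directions. Sorting also supplies the only ordering property of minimizers that we use.

Several ingredients are borrowed. The sorting lemma is a periodic form of Lorentz's rearrangement inequality \cite{Lorentz}. Its proof is the familiar uncrossing argument, based on the minimum--maximum inequality of Aubry--Mather theory \cite{AL}. Hull functions are classical \cite{AL,Mather82}. The idea of cutting a sequence into two periodic ones where it is nearly periodic is taken from \cite[Section~4]{MR}, and Lemma~\ref{near} is a version of \cite[Theorem~4.1]{MR} with a shortened proof. The passage to irrational $\omega$ follows \cite{Mather87,MR}. What we add is the use of sorting and the exchange argument. Apart from elementary facts on rational approximation, everything we use is proved below.

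The proof of Theorem~\ref{main} ends in Section~\ref{continuity}. In Section~\ref{robust} we also recover \cite[Theorem~1.2]{MR}, without the ordering theorem of Bangert \cite{Bangert} that enters the original proof.

\begin{theorem}\label{second}
Suppose that $S$ satisfies {\bf A}--{\bf C}, that $\omega$ is irrational and that $\M_\omega$ is a lamination. For some $\delta>0$, it remains a lamination when $S$ is replaced by any $\tilde S$ that satisfies {\bf A}--{\bf C}, $\|\tilde S-S\|_{C^0}<\delta$ and $\|\tilde S-S\|_{C^1}\leq1$.
\end{theorem}

\section{Notions from Aubry--Mather theory}

This section fixes the notation and records two elementary inequalities for $S$.

\subsection{Monotone local potentials}\label{setting}

Vectors $a=(a_0,\ldots,a_r)$ and sequences are ordered coordinatewise, with minimum $\wedge$ and maximum $\vee$. Adding a number to a vector or sequence means adding it to every coordinate. The conditions of \cite{MR} on $S\in C^2(\R^{r+1})$ are:
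\begin{itemize}
\item[{\bf A.}] $S(a+1)=S(a)$.
\item[{\bf B.}] $\partial_k\partial_lS\leq0$ for $k\neq l$, and $\partial_0\partial_1S<0$.
\item[{\bf C.}] $S$ is bounded below and, for some $k$, tends to infinity as $|a_{k+1}-a_k|\to\infty$.
\end{itemize}
We shall use only {\bf A} and the weak inequalities in {\bf B}. The latter imply
\begin{equation}\label{minmax}
S(a\wedge b)+S(a\vee b)\leq S(a)+S(b).
\end{equation}
To see this, take $c=a\wedge b$, $\alpha=a-c$ and $\beta=b-c$ in the identity
\begin{multline}\label{diff}
S(c+\alpha+\beta)-S(c+\alpha)-S(c+\beta)+S(c)\\
=\sum_{k,l}\alpha_k\beta_l\int_0^1\!\!\int_0^1\partial_k\partial_lS(c+s\alpha+t\beta)\,ds\,dt,
\end{multline}
and note that $\alpha$ and $\beta$ are nonnegative with disjoint supports.

We call $(x_j,\ldots,x_{j+r})$ the $j$-th \emph{window} of a sequence $x$, and write $S_j(x)$ for the value of $S$ on it. For integers $p\geq1$ and $q$, not necessarily coprime, put
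\[
\X_{p,q}:=\{x\mid x_{j+p}=x_j+q\text{ for all }j\},\qquad W_{p,q}(x):=\sum_{j=0}^{p-1}S_j(x).
\]
By {\bf A}, any $p$ consecutive windows of $x\in\X_{p,q}$ give the same sum.

\subsection{Hull functions and a Lipschitz bound}

Let $\HH_\omega$ be the set of sequences $y_j=h(j\omega)$, where the \emph{hull function} $h:\R\to\R$ is nondecreasing and satisfies $h(t+1)=h(t)+1$. Note that $\HH_{q/p}\subset\X_{p,q}$. Since $h(t+s)-h(t)$ lies between $\lfloor s\rfloor$ and $\lceil s\rceil$, we have
\begin{equation}\label{steps}
|y_{j+k}-y_j-k\omega|\leq1\qquad\text{for }y\in\HH_\omega.
\end{equation}
In particular, the steps $|y_{j+1}-y_j|$ are at most $L+1$ when $|\omega|\leq L$.

Given $L>0$, let $\K$ be the set of $a\in\R^{r+1}$ with $|a_{k+1}-a_k|\leq L+2$ for all $k$. It is convex, and compact modulo integer translations. Thus $D:=\max_k\sup_\K|\partial_kS|$ is finite, and
\begin{equation}\label{lip}
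|S(a)-S(b)|\leq D\sum_{k=0}^r|a_k-b_k|\qquad\text{for }a,b\in\K.
\end{equation}
We will obtain \eqref{mainest} with $C=16r^2D$.

\section{The Peierls barrier}

Before defining the barrier, we show that periodic sequences can be sorted and merged without increasing their action.

\subsection{A rearrangement lemma}

\begin{lemma}\label{sort}
Let $x\in\X_{p,q}$ and $z\in\X_{p',q'}$, where $n:=p+p'$ and $m:=q+q'$ are coprime. Then there is a $y\in\HH_{m/n}$ with
\[
y_0=x_0\qquad\text{and}\qquad W_{n,m}(y)\leq W_{p,q}(x)+W_{p',q'}(z).
\]
The same holds with $z$ absent, that is, with $p'=q'=0$ and the last term omitted.
\end{lemma}

\begin{proof}
Call a list of $n$ vectors $a\in\R^{r+1}$ \emph{admissible} if
\begin{itemize}
\item[(i)] for each $k$, their $k$-th coordinates are $x_0,\ldots,x_{p-1},z_0,\ldots,z_{p'-1}$, up to order and modulo $1$;
\item[(ii)] for each $k$, we have $\sum_a(a_k-a_0)=km$;
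\item[(iii)] $\sum_aS(a)\leq W_{p,q}(x)+W_{p',q'}(z)$.
\end{itemize}
One such list consists of $p$ consecutive windows of $x$ and $p'$ consecutive windows of $z$. A list stays admissible if we add an integer to an entry. By \eqref{minmax}, it also stays admissible if we replace two entries $a,b$ by $a\wedge b$ and $a\vee b$.

Choose an admissible list that minimizes
\[
\Phi:=\sum_a\sum_{k<l}(a_k-a_l)^2.
\]
This is possible because, by (i), the differences $a_k-a_l$ lie in a fixed finite union of cosets of $\Z$, so $\Phi$ takes finitely many values below any bound. Adding integers to entries does not change $\Phi$. Replacing $a,b$ by $a\wedge b,a\vee b$ changes it by
\[
2\sum_{k,l:\ d_k>0>d_l}d_kd_l,\qquad\text{where }d=a-b,
\]
which is negative unless $a$ and $b$ are comparable. Hence the entries of our list and all their integer translates are totally ordered.

Translate each entry so that the mean of its coordinates lies in $[0,1)$, and number the entries by increasing mean. Then $a^0\leq\cdots\leq a^{n-1}\leq a^0+1$. Extend the numbering to $\Z$ by $a^{\nu+n}:=a^\nu+1$. By (i), each of the $r+1$ sequences $\nu\mapsto a^\nu_k$ lists the integer translates of $x_0,\ldots,x_{p-1},z_0,\ldots,z_{p'-1}$, in nondecreasing order and with multiplicity. Such a listing is unique up to a shift of the index. So, with $u_\nu:=a_0^\nu$, there are integers $s_k$ such that $a_k^\nu=u_{\nu+s_k}$. After shifting $\nu$ we may assume that $u_0=x_0$. From (ii) and $u_{\nu+n}=u_\nu+1$ we get
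\[
km=\sum_{\nu=0}^{n-1}(u_{\nu+s_k}-u_\nu)=s_k.
\]

Now put $y_j:=u_{jm}$. Then $y_0=x_0$, and $y\in\HH_{m/n}$ with hull function $h(t)=u_{\lfloor nt\rfloor}$. The $j$-th window of $y$ is $a^{jm}$. Since $jm$ runs through all residues modulo $n$, we have $W_{n,m}(y)=\sum_aS(a)$, and (iii) finishes the proof.
\end{proof}

\subsection{Definition and first properties}

We use the definition of \cite{MR}.

\begin{definition}\label{def}
For a fraction $q/p$ and $\xi\in\R$, set
\begin{align*}
F_{q/p}(\xi)&:=\inf\{W_{p,q}(x)\mid x\in\X_{p,q},\ x_0=\xi\},\\
P_{q/p}(\xi)&:=F_{q/p}(\xi)-\inf_{\X_{p,q}}W_{p,q}.
\end{align*}
For irrational $\omega$, set $P_\omega(\xi):=\lim_{q/p\to\omega}P_{q/p}(\xi)$.
\end{definition}

\noindent The limit is shown to exist in Section~\ref{continuity}. We write $\|\cdot\|$ for the supremum norm in $\xi$.

\begin{proposition}\label{basic}
Both infima in Definition~\ref{def} are attained in $\HH_{q/p}$. In particular, $P_{q/p}$ has a zero. If $|q/p|\leq L$, then $0\leq P_{q/p}\leq(r+1)D$.
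\end{proposition}

\begin{proof}
By Lemma~\ref{sort} with $z$ absent, we may restrict both infima to sequences with steps at most $|q/p|+1$. In the second we may also require $x_0\in[0,1]$. The infima are then attained by compactness, and the lemma turns any minimizer into one in $\HH_{q/p}$.

Let $x\in\HH_{q/p}$ minimize $W_{p,q}$, translated by an integer so that $|\xi-x_0|\leq1$. Add $\xi-x_0$ to all $x_j$ with $j\in p\Z$. The windows stay in $\K$, and for each $k$ only one of the $p$ windows in $W_{p,q}$ has its $k$-th coordinate changed. By \eqref{lip}, the action grows by at most $(r+1)D$.
\end{proof}

\section{An exchange estimate}

In this section we compare two periodic barriers. We fix $\omega$ and $q/p$ in $[-L,L]$ and write
\[
\theta:=p\omega-q,\qquad\eps:=\frac1p+|\theta|.
\]
For any sequence $y$ we put $y^+_j:=y_{j+p}-q$, so that $S_j(y^+)=S_{j+p}(y)$.

\subsection{A near-periodicity lemma}

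\begin{lemma}\label{near}
For every $y\in\HH_\omega$ there is an integer $i$ with $-p<i\leq0$ and
\begin{equation}\label{nearest}
\sum_{j=i-r}^{i+r-1}|y_j^+-y_j|\leq4r\eps.
\end{equation}
\end{lemma}

\begin{proof}
We have $y_j=h(j\omega)$ and $y_j^+=h(j\omega+\theta)$. The nondecreasing function $H(t):=\sum_{j=0}^{p-1}h(t+jq/p)$ differs by a constant from $\sum_{j=0}^{p-1}h(t+j/p)$, because $p$ and $q$ are coprime. Therefore $H(t+1/p)=H(t)+1$.

For $0\leq j<p$, both $j\omega=jq/p+j\theta/p$ and $j\omega+\theta$ lie between $jq/p$ and $jq/p+2\theta$. So for every $k\in\Z$,
\[
\sum_{j=0}^{p-1}|y^+_{k+j}-y_{k+j}|\leq|H(k\omega+2\theta)-H(k\omega)|\leq1+2p|\theta|\leq2p\eps.
\]
Hence the average of the left side of \eqref{nearest} over $-p<i\leq0$ is at most $2r\cdot2\eps$.
\end{proof}

\subsection{Cutting out a period}\label{cut}

Assume that $\eps\leq1/r$, so that $p\geq r$ and $|\theta|\leq1$. Let $y\in\HH_\omega$, and take $i$ from Lemma~\ref{near}. Write $u|v$ for the sequence that equals $u$ at the sites $j<i$ and $v$ at the sites $j\geq i$. Only $r$ windows straddle the cut, and we set
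\[
E_1:=\sum_{j=i-r}^{i-1}\bigl(S_j(y^+|y)-S_j(y)\bigr),\qquad
E_2:=\sum_{j=i-r}^{i-1}\bigl(S_j(y|y^+)-S_j(y^+)\bigr).
\]
Since $|\theta|\leq1$, we have $|y_j^+-y_j|\leq1$, so all these windows lie in $\K$. By \eqref{lip} and \eqref{nearest}, each of the $2r$ summands is at most $4rD\eps$. Thus
\begin{equation}\label{error}
E_1+E_2\leq8r^2D\eps.
\end{equation}

Let $x'\in\X_{p,q}$ agree with $y$ on $[i,i+p)$. Then $x'_0=y_0$. As $p\geq r$, the sequence $x'$ agrees with $y^+|y$ on $[i-r,i+p)$, and so
\begin{equation}\label{loop}
W_{p,q}(x')=\sum_{j=i-r}^{i+p-r-1}S_j(y)+E_1.
\end{equation}

Suppose in addition that $\omega=m/n$ with $n\geq p+r$. The rest of a period of $y$ can then be closed up in the same way. Let $z\in\X_{n-p,m-q}$ agree with $y^+$ on $[i,i+n-p)$. For $i-r\leq j<i$ we find $z_j=y^+_{j+n-p}-(m-q)=y_j$. So $z$ agrees with $y|y^+$ on $[i-r,i+n-p)$, and
\[
W_{n-p,m-q}(z)=\sum_{j=i-r}^{i+n-p-r-1}S_j(y^+)+E_2=\sum_{j=i+p-r}^{i+n-r-1}S_j(y)+E_2.
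\]
Adding this to \eqref{loop} and using \eqref{error}, we obtain
\begin{equation}\label{split}
W_{p,q}(x')+W_{n-p,m-q}(z)\leq W_{n,m}(y)+8r^2D\eps.
\end{equation}

\subsection{Exchanging the constraints}

\begin{theorem}\label{exchange}
If $\omega=m/n$ with $n\geq p+r$, then $\|P_{m/n}-P_{q/p}\|\leq8r^2D\eps$.
\end{theorem}

\begin{proof}
For $\eps>1/r$ this follows from Proposition~\ref{basic}, so let $\eps\leq1/r$. Given $\xi,\eta\in\R$, let $x\in\X_{p,q}$ realize $F_{q/p}(\xi)$ and let $y\in\HH_{m/n}$ realize $F_{m/n}(\eta)$. Cut $y$ into $x'$ and $z$ as above, so that $x'_0=\eta$. Merge $x$ and $z$ by Lemma~\ref{sort} into $y'\in\X_{n,m}$ with $y'_0=\xi$. By that lemma and \eqref{split},
\begin{align*}
F_{m/n}(\xi)+F_{q/p}(\eta)&\leq W_{n,m}(y')+W_{p,q}(x')\\
&\leq W_{p,q}(x)+W_{n-p,m-q}(z)+W_{p,q}(x')\\
&\leq F_{q/p}(\xi)+F_{m/n}(\eta)+8r^2D\eps.
\end{align*}
So any two values of $G:=P_{m/n}-P_{q/p}$ differ by at most $8r^2D\eps$. But $G\leq0$ at a zero of $P_{m/n}$, and $G\geq0$ at a zero of $P_{q/p}$. Hence $\|G\|\leq8r^2D\eps$.
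\end{proof}

\section{Continuity in the rotation number}\label{continuity}

It remains to pass to the limit. We use Dirichlet's theorem in this form: for irrational $\omega$ and real $N\geq1$, there is a fraction $q/p$ with
\begin{equation}\label{dirichlet}
p\leq N\qquad\text{and}\qquad|p\omega-q|<1/N.
\end{equation}
Necessarily $p\to\infty$ as $N\to\infty$.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\omega_k\neq\omega$ be fractions in $[-L,L]$ that converge to $\omega$. Their denominators tend to infinity, so for every $q/p\in[-L,L]$ Theorem~\ref{exchange} gives
\begin{equation}\label{limsup}
\limsup_{k\to\infty}\|P_{\omega_k}-P_{q/p}\|\leq8r^2D\left(\frac1p+|p\omega-q|\right).
\end{equation}

Let $\omega$ be irrational, and take $L=|\omega|+1$ for the moment. By \eqref{dirichlet}, the right side of \eqref{limsup} can be made arbitrarily small. So $P_{\omega_k}$ is uniformly Cauchy for every sequence of fractions $\omega_k\to\omega$, and $P_\omega$ is well defined. Now \eqref{limsup} gives \eqref{mainest} for any $L\geq|\omega|$.

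Let $\omega=m/n\neq q/p$ be rational. Apply \eqref{limsup} once as it stands and once with $m/n$ in place of $q/p$. Since $1/n\leq|p\omega-q|$, this yields
\[
\|P_\omega-P_{q/p}\|\leq8r^2D\left(\frac1p+|p\omega-q|+\frac1n\right)\leq16r^2D\left(\frac1p+|p\omega-q|\right).
\]
Thus \eqref{mainest} holds in all cases with $C=16r^2D$.

Finally, let $\omega$ be irrational, $0<|\omega'-\omega|\leq1$ and $L=|\omega|+1$. Compare $P_\omega$ and $P_{\omega'}$ with $P_{q/p}$, where $q/p$ is given by \eqref{dirichlet}. We get
\begin{equation}\label{modulus}
\|P_{\omega'}-P_\omega\|\leq C\left(\frac4p+N|\omega'-\omega|\right).
\end{equation}
Letting first $\omega'\to\omega$ and then $N\to\infty$ proves continuity at $\omega$. Suppose that $\omega$ is Diophantine, so that $|p\omega-q|\geq\gamma p^{-\tau}$ for all fractions $q/p$, with constants $\gamma>0$ and $\tau\geq1$. Then \eqref{dirichlet} forces $1/p\leq(\gamma N)^{-1/\tau}$. The choice $N=|\omega'-\omega|^{-\tau/(\tau+1)}$ in \eqref{modulus} gives
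\[
\|P_{\omega'}-P_\omega\|\leq C\,(4\gamma^{-1/\tau}+1)\,|\omega'-\omega|^{1/(\tau+1)}.\qedhere
\]
\end{proof}

\begin{remark}
The exponent $1/(\tau+1)$ is at least the exponent $1/(2\tau)$ found in \cite{MR}. The proof gives more if the constant may also depend on $D_2:=\max_{k,l}\sup_\K|\partial_k\partial_lS|$. Indeed,
\[
E_1+E_2=\sum_{j=i-r}^{i-1}\bigl(S_j(y^+|y)+S_j(y|y^+)-S_j(y)-S_j(y^+)\bigr).
\]
Up to sign, each summand has the form \eqref{diff}, where $c$ is the $j$-th window of $y$ and $\alpha,\beta$ are the parts of the $j$-th window of $y^+-y$ on either side of the cut. So \eqref{error} can be replaced by $E_1+E_2\leq rD_2(4r\eps)^2$. The remaining steps are the same, and they give
\[
\|P_\omega-P_{q/p}\|\leq C'\left(\frac1p+|p\omega-q|\right)^2
\]
with $C'$ depending on $r$, $D$ and $D_2$. The H\"older exponent then becomes $2/(\tau+1)$.
\end{remark}

\section{Dependence on the potential}\label{robust}

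We close with the proof of Theorem~\ref{second}. A sequence $y$ is a \emph{global minimizer} if $\sum_j(S_j(y+v)-S_j(y))\geq0$ for every finitely supported $v$. It is \emph{Birkhoff} if each translate $j\mapsto y_{j+k}+l$, with $k,l\in\Z$, is comparable with $y$. The set $\M_\omega$ consists of the Birkhoff global minimizers with $y_j/j\to\omega$ as $j\to\pm\infty$. We first reprove the criterion \cite[Theorem~3.10]{MR}. The first half of the argument is as in \cite{MR}, and the second half reuses Section~\ref{cut}.

\begin{proposition}\label{criterion}
Let $\omega$ be irrational. Then $P_\omega(\xi)=0$ precisely when some $y\in\M_\omega$ has $y_0=\xi$.
\end{proposition}

\begin{proof}
Suppose that $P_\omega(\xi)=0$. Take fractions $\omega_k\to\omega$ and let $y^k\in\HH_{\omega_k}$ realize $F_{\omega_k}(\xi)$. These sequences are Birkhoff. By \eqref{steps}, a subsequence converges pointwise to a Birkhoff sequence $y$ of rotation number $\omega$ with $y_0=\xi$. Let $v$ be finitely supported. Repeating $v$ with the period of $y^k$ and adding it to $y^k$ shows that, for large $k$,
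\[
\sum_j\bigl(S_j(y^k+v)-S_j(y^k)\bigr)\geq-P_{\omega_k}(\xi).
\]
The right side tends to zero, so $y\in\M_\omega$.

Conversely, let $y\in\M_\omega$ and $y_0=\xi$. If $k\omega+l>0$, then $y_{j+k}+l\geq y_j$ for all $j$, since iterating the opposite inequality would give $k\omega+l\leq0$. Hence $y\in\HH_\omega$, with hull function $h(t)=\sup\{y_j+l\mid j\omega+l\leq t\}$.

Put $L=|\omega|+1$. Every other continued fraction convergent $q/p$ of $\omega$ satisfies $0<\theta<1/p$. Take one with $\eps\leq1/r$, and let $i$, $x'$, $E_1$ and $E_2$ be as in Section~\ref{cut}. Note that $y^+\geq y$. Let $w$ minimize $W_{p,q}$ on $\X_{p,q}$. Since $w_j-y_j\to\mp\infty$ as $j\to\pm\infty$, we can add an integer to $w$ so that $u:=y\wedge w$ equals $y$ for $j<i+p+r$. For large $j$ it equals $w$.

Put $v:=u|u^+$. From $u^+=y^+\wedge w$ we get $u\leq v\leq w$. So $y\wedge v=u$, while $y\vee v$ differs from $y$ at finitely many sites. The minimality of $y$ and \eqref{minmax} give
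\[
0\leq\sum_j\bigl(S_j(y\vee v)-S_j(y)\bigr)\leq\sum_j\bigl(S_j(v)-S_j(u)\bigr)=E_2+\sum_{j\geq i-r}\bigl(S_{j+p}(u)-S_j(u)\bigr),
\]
where each sum has finitely many nonzero terms. The last sum telescopes, and by \eqref{loop} it equals $W_{p,q}(w)-W_{p,q}(x')+E_1$. Therefore
\[
P_{q/p}(\xi)\leq W_{p,q}(x')-W_{p,q}(w)\leq E_1+E_2\leq8r^2D\eps.
\]
Letting $p\to\infty$ along these convergents gives $P_\omega(\xi)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}]
By Proposition~\ref{criterion}, $P_\omega(\xi)>0$ for some $\xi$. Put $L=|\omega|+1$, let $q/p\in[-L,L]$, and write $\tilde P$ for the barrier of $\tilde S$. For both potentials the infima in Definition~\ref{def} are attained in $\HH_{q/p}$, where the two actions differ by at most $p\delta$. So $\|\tilde P_{q/p}-P_{q/p}\|\leq2p\delta$. Moreover, $\tilde S$ satisfies \eqref{mainest} with the constant $16r^2(D+1)$. It follows that
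\[
\|\tilde P_\omega-P_\omega\|\leq16r^2(2D+1)\left(\frac1p+|p\omega-q|\right)+2p\delta.
\]
Choose first $q/p$ by \eqref{dirichlet}, and then $\delta$, so that the right side is less than $P_\omega(\xi)$. Then $\tilde P_\omega(\xi)>0$, and Proposition~\ref{criterion} shows that $\M_\omega$ is a lamination for $\tilde S$.
\end{proof}

\end{document}
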